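\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[linktocpage=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\Si}{\Sigma}
\newcommand{\se}{\subseteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
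\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Symmetric matrices with eigenvalues of bounded multiplicity]
{On the cohomology of spaces of real symmetric matrices: eigenvalues of bounded multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the integer homology and cohomology groups of the space of real symmetric $n\times n$ matrices which have no eigenvalue of multiplicity $k$ or more, for all $n\geq k\geq 3$. They are direct sums of shifted homology groups of products of real flag manifolds, with twisted coefficients if $k$ is even. In particular, there is no odd torsion and no element of order 4. We give closed formulas for the ranks and for the number of torsion summands.
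\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sy_n$ be the space of real symmetric $n\times n$ matrices, with eigenvalues $\la_1\leq\ldots\leq\la_n$. The subject of this paper is the integer cohomology of
$$X_{n,k}:=\{A\in\Sy_n:\text{every eigenvalue of $A$ has multiplicity less than }k\}.$$

\subsection{Additive structure}
\subsubsection{Multiple eigenvalues}
By the parameter count of von Neumann and Wigner \cite{vNW}, the complement of $X_{n,k}$ has codimension $\ga+1$, where
$$\ga:=\binom{k+1}{2}-2.$$
The homology of $X_{n,k}$ obstructs the removal of $k$-fold eigenvalues from a family of matrices. The topological study of the stratification by multiplicities was begun by Arnold \cite{Arnold72}, \cite{Arnold95}. For Hermitian matrices, Shapiro and Vainshtein \cite{SV} proved that the spectral sequence of this stratification degenerates, and Vassiliev \cite{Vassiliev} studied the case $k=2$ by conical resolutions. More recently, spaces of matrices without $k$-fold eigenvalues have appeared in band theory, as classifying spaces of multifold degeneracies \cite{IGYTB}, \cite{Class}. There $n$ is the number of bands.

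For real matrices, the integer cohomology is known at both ends of the range of $k$. The space $X_{n,n}$ is homotopy equivalent to a sphere, and $X_{n,n-1}$ to the complement of two projective spaces in a sphere. The space $X_{n,2}$ is homotopy equivalent to the complete real flag manifold, whose torsion was determined by Hudson, Matszangosz and Wendt \cite{HMW}. For general $k$, the closest result we know is due to Agrachev \cite{Agrachev}, who described the cohomology when the multiplicity of the \emph{lowest} eigenvalue alone is bounded. We are not aware of an earlier computation of the integer or rational cohomology of $X_{n,k}$ for general $n$ and $k$.

\subsubsection{The decomposition}
Let $\CC(n,k)$ be the set of sequences $\D=(d_0,d_1,\ldots,d_s)$ of integers with sum $n$, where $s\geq0$, $d_0\geq 0$ and $d_1,\ldots,d_s\geq k$. The flag manifold $\Fl_\D$ consists of the orthogonal decompositions $\R^n=D_0\oplus\ldots\oplus D_s$ with $\dim D_j=d_j$. Set
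\begin{equation}\label{eq:M}
M_\D:=\Fl_\D\times\prod_{j=1}^s\Gr_{k-1}(\R^{d_j-1}).
\end{equation}
If $k$ is odd, let $\ell_\D$ be the trivial line bundle on $M_\D$. If $k$ is even, let $\ell_\D$ be the tensor product of $\det D_0$ with the determinants of the tautological bundles of the $s$ Grassmannians. Our main result is the following (Theorem \ref{thm:main}).

\begin{theorem*}
For all $n\geq k\geq3$ and all $i$,
$$H_i(X_{n,k};\Z)\cong\bigoplus_{\D\in\CC(n,k)}H_{i-s\ga}(M_\D;\Z(\ell_\D)).$$
\end{theorem*}

Here $\Z(\ell)$ denotes integer coefficients twisted by the orientations of $\ell$. The statement is false for $k=2$, see Remark \ref{rem:k2}.

\subsection{Betti numbers}
We filter $\Sy_n$ by the position of the first $k$-fold eigenvalue. The main step is to show that over any field, all long exact sequences of this filtration break into short exact ones (Theorem \ref{thm:short}). For this we prove that the homology of Agrachev's space is spanned by $\OO(n)$-equivariant classes supported in $X_{n,k}$. Such classes can be used in families, and so can be applied to the upper part of the spectrum.

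The resulting Poincar\'e polynomials are given in Theorem \ref{thm:betti}. With mod 2 coefficients the answer is a sum of products of Gaussian multinomial coefficients:
$$\sum_{\D\in\CC(n,k)}t^{s\ga}\binom{n}{\D}_{t}\ \prod_{j=1}^s\binom{d_j-1}{k-1}_{t}.$$
At $t=1$ this is the total Betti number of the space of \emph{diagonal} matrices in $X_{n,k}$, computed by Bj\"orner and Welker \cite{BW}; see also \cite{DT}. A formula of this shape is to be expected from their work and from Davis's description of the homology of spaces with a reflection group action \cite{Davis}. The new content lies in the rational Betti numbers, which depend on the parities of $k$, $n$ and the $d_j$, and in the torsion.

\subsection{Integer coefficients}
Ehresmann \cite{Ehresmann} showed that the torsion in the cohomology of a real Grassmannian is annihilated by 2. This was extended to flag manifolds with even blocks by Matszangosz \cite{Matszangosz}, and to all flag manifolds, with twisted coefficients, in \cite{HMW}. Using the last result and an estimate for the cohomology of $\Sq^1$ in a fiber bundle, we obtain Theorem \ref{thm:torsion}:

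\begin{theorem*}
The torsion subgroup of $H^*(X_{n,k};\Z)$ is annihilated by $2$.
\end{theorem*}

\subsection{Applications -- families of matrices}
In Section \ref{sec:appl} we read off the first nonzero homotopy group of $X_{n,k}$. We also determine the homology when the bound on the multiplicity is imposed on the lowest $m$ eigenvalues only, which for $m=1$ is Agrachev's case. Some numerical examples are listed in Appendix \ref{app:tables}.

\section{Preliminaries}\label{sec:prelim}

In this section we fix notation and prove two lemmas on equivariant classes. Throughout, $F$ is a field. For a real line bundle $L$ on a space $B$, let $P_F(B;L)$ and $P^c_F(B;L)$ be the Poincar\'e polynomials of $H_*(B;F(L))$ and of the compactly supported cohomology $H_c^*(B;F(L))$. We omit $L$ if it is trivial.

\subsection{Flag manifolds}
We use the following two known results.

\begin{theorem}[Hudson, Matszangosz, Wendt \cite{HMW}]\label{thm:HMW}
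For every real partial flag manifold $\Fl_\D$ and every real line bundle $L$ on it, the torsion subgroup of $H^*(\Fl_\D;\Z(L))$ is annihilated by $2$.
\end{theorem}

In particular $P_F(\Fl_\D;L)=P_\Q(\Fl_\D;L)$ if $\ch F\neq2$. The values that we need are collected in Proposition \ref{prop:flags}.

\begin{theorem}[Borel \cite{Borel}, \cite{Borel2}]\label{thm:Borel}
Let $a,b\geq1$, and let $S$ and $Q$ be the tautological bundle of $\Gr_a(\R^{a+b})$ and its orthogonal complement. Their Stiefel--Whitney classes generate the mod $2$ cohomology ring. If $ab$ is even and $\ch F\neq2$, then their Pontryagin and Euler classes generate the cohomology ring of the oriented Grassmannian over $F$.
\end{theorem}

\subsection{Spectral sets}
The space $\Sy_n$ has dimension $N_n:=\binom{n+1}{2}$, and $\OO(n)$ acts on it by conjugation. It is stratified by the ordered sequence of multiplicities of the eigenvalues. A \emph{spectral set} is a locally closed union of strata. By convention $\Sy_0$ is a point.

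By a \emph{base} we mean a locally compact semialgebraic set $B$, and vector bundles are semialgebraic and Euclidean. If $E\to B$ has rank $n$ and $Y\se\Sy_n$ is spectral, then $Y(E)\to B$ denotes the associated bundle with fiber $Y$. Its total space is again a base.

For spectral sets $Y\se\Sy_a$ and $Z\se\Sy_b$, let $Y*Z\se\Sy_{a+b}$ be the set of all conjugates of the matrices
$$A'\oplus A'',\qquad A'\in Y,\quad A''\in Z,\quad \la_{\max}(A')<\la_{\min}(A'').$$
This product is associative with unit $\Sy_0$, and it preserves open and closed inclusions in each factor. Note that $\Sy_a*\Sy_b=\{\la_a<\la_{a+1}\}$ is open in $\Sy_{a+b}$. For an arbitrary pair $(A',A'')\in Y\times Z$ with $g:=\la_{\min}(A'')-\la_{\max}(A')$, adding the scalar $e^g-g$ to $A''$ changes $g$ into $e^g$. This gives an equivariant homeomorphism
\begin{equation}\label{eq:star}
Y*Z\cong\OO(a+b)\times_{\OO(a)\times\OO(b)}(Y\times Z).
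\end{equation}
So $(Y*Z)(E)$ is the fiber product of $Y(S)$ and $Z(Q)$ over the Grassmann bundle $\Gr_a(E)$. We may regard it as a bundle with fiber $Z$ over the base $Y(S)$, or as a bundle with fiber $Y$ over the base $Z(Q)$.

\subsection{Equivariant classes}
An open inclusion induces a map on $H_c^*$, the extension by zero. If $C\se U$ is closed, then there is an exact sequence
\begin{equation}\label{eq:les}
\ldots\to H_c^{*-1}(C)\xrightarrow{\ \delta\ }H_c^*(U\setminus C)\to H_c^*(U)\to H_c^*(C)\to\ldots
\end{equation}
For $V\se U$ open, extension by zero maps the sequence of $(V,V\cap C)$ to that of $(U,C)$. We will often use that $H_c^*(V)\to H_c^*(\Sy_n)$ is onto for every nonempty open $V\se\Sy_n$.

Let $Y\se\Sy_n$ be spectral, with one-point compactification $Y^+$. For $\ep\in\Z/2$ consider the reduced Borel cohomology with twisted coefficients
$$\HH_\ep(Y):=\widetilde H^*_{\OO(n)}(Y^+;F(\det{}^\ep)).$$
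Let $\HH(Y):=\HH_0(Y)\oplus\HH_1(Y)$ if $\ch F\neq2$. In characteristic 2 the twist is trivial, and $\HH(Y):=\HH_0(Y)$. These groups also have extension maps and exact sequences \eqref{eq:les}, compatible with the forgetful map $\HH(Y)\to H_c^*(Y;F)$. The reflection
$$\sigma:=\operatorname{diag}(-1,1,\ldots,1)\in\OO(n)$$
acts on the image of $\HH_\ep(Y)$ by $(-1)^\ep$.

\begin{definition}
Let $Y'\se Y$ be spectral sets with $Y'$ open in $Y$. We say that $Y'$ is \emph{full} in $Y$ (over $F$) if the composition $\HH(Y')\to H_c^*(Y';F)\to H_c^*(Y;F)$ is onto.
\end{definition}

For example, $\Sy_n$ is full in itself. Indeed, $\sigma$ changes the sign of $n-1$ coordinates, so there is a Thom class in $\HH_{n+1}(\Sy_n)$. Two rules follow at once from the definition. If $Y'$ is full in $Y$, then so is every larger open spectral subset of $Y$. If $Y'$ is full in $Y$, and $Y\se Y''$ is an open inclusion which is onto on $H_c^*$, then $Y'$ is full in $Y''$.

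The next lemma is a version of the Leray--Hirsch theorem.

\begin{lemma}\label{lem:LH}
Let $Y'$ be full in $Y\se\Sy_n$. Choose homogeneous classes $y_j\in\HH_{\ep_j}(Y')$ whose images form a basis of $H_c^*(Y;F)$. For every bundle $E\to B$ of rank $n$ and every line bundle $L\to B$, multiplication by the $y_j$ gives an isomorphism
$$\bigoplus_jH_c^{*-\deg y_j}\big(B;F(L\otimes(\det E)^{\ep_j})\big)\to H_c^*(Y(E);F(L)).$$
Moreover, $H_c^*(Y'(E);F(L))\to H_c^*(Y(E);F(L))$ is onto.
\end{lemma}
\begin{proof}
The classifying map of $E$ pulls $y_j$ back to a class on the fiberwise one-point compactification of $Y'(E)$, relative to the section at infinity. Its product with a compactly supported class on $B$ has compact support. This defines the map, and shows that it factors through $H_c^*(Y'(E);F(L))$. The map is an isomorphism if $B$ is an open cell, and it is compatible with the sequences \eqref{eq:les} for closed subsets of $B$. The claim follows from the five lemma, by induction over a finite semialgebraic triangulation of $B$.
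\end{proof}

\begin{lemma}\label{lem:product}
Let $Y'$ be full in $Y\se\Sy_a$ and let $Z'$ be full in $Z\se\Sy_b$. If $ab$ is even or $\ch F=2$, then $Y'*Z'$ is full in $Y*Z$.
\end{lemma}
\begin{proof}
We may assume $a,b\geq1$. Apply Lemma \ref{lem:LH} twice to \eqref{eq:star}. It shows that $H_c^*(Y*Z;F)$ is spanned by the products $xyz$, where
$$y\in\HH_\ep(Y'),\qquad z\in\HH_{\ep'}(Z'),\qquad x\in H^*\big(\Gr_a(\R^{a+b});F((\det S)^{\ep+\ep'})\big).$$
Here we used $\det S\cong\det Q$. Let $\ch F\neq2$. The cohomology of the oriented Grassmannian is the sum of the untwisted and the twisted cohomology of $\Gr_a(\R^{a+b})$. So by Theorem \ref{thm:Borel} we can take $x=p\,e(S)^\eta e(Q)^{\eta'}$, where $p$ is a monomial in Pontryagin classes and $\eta+\eta'\equiv\ep+\ep'$ mod 2.

The same expression $xyz$ defines an $\OO(a)\times\OO(b)$-equivariant class on $(Y'\times Z')^+$. Its coefficients are twisted by the character $\det^{\ep+\eta}$ of $\OO(a)$ and the character $\det^{\ep'+\eta'}$ of $\OO(b)$. The two exponents agree mod 2, so this twist is restricted from $\OO(a+b)$. By \eqref{eq:star} we have found a lift of $xyz$ to $\HH(Y'*Z')$. If $\ch F=2$, then there are no twists, and we take $x$ to be a monomial in Stiefel--Whitney classes.
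\end{proof}

\section{The filtration by the first multiple eigenvalue}\label{sec:filtration}

In this section we assume that $k\geq3$, or that $k=2$ and $\ch F=2$. Coefficients are in $F$ unless stated otherwise. We write $X_n:=X_{n,k}$, so that $X_n=\Sy_n$ for $n<k$. For $n\geq k$ let
$$\Si_n:=\{A\in\Sy_n:\la_1=\la_k\},\qquad G_n:=\Sy_n\setminus\Si_n.$$
Thus $X_n\se G_n$, and $\Si_k$ is the line of scalar matrices.

The argument has three steps. In \textbf{Section \ref{sub:ground}} we describe $H_c^*(\Si_n)$ together with the action of $\sigma$. In \textbf{Section \ref{sub:full}} we prove that $X_n$ is full in $G_n$. In \textbf{Section \ref{sub:short}} we deduce a decomposition of $H_c^*(X_n)$.

\subsection{Multiple ground states}\label{sub:ground}
The reduction to a Grassmannian in the next proposition is due to Agrachev \cite{Agrachev}. We include a proof, since we also need information about the group action.

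\begin{proposition}\label{prop:ground}
Let $r:=n-k\geq0$, and let $W$ be the tautological bundle of $\Gr_r(\R^{n-1})$.
\begin{itemize}
\item[i)] For $R=\Z$ or $R=F$,
$$H_c^j(\Si_n;R)\cong H^{j-\binom{r+2}{2}}\big(\Gr_r(\R^{n-1});R((\det W)^r)\big),$$
and $\sigma$ acts on this group by $(-1)^r$.
\item[ii)] The open inclusion $\Si_k*\Sy_r\se\Si_n$ is onto on $H_c^*$.
\item[iii)] The map $\HH_r(\Si_n)\to H_c^*(\Si_n)$ is onto.
\end{itemize}
\end{proposition}
\begin{proof}
The map $A\mapsto(\la_1,A-\la_1I)$ identifies $\Si_n$ with $\R\times P$, where $P$ is the set of positive semidefinite matrices of rank at most $r$. Write
$$A=\begin{pmatrix}a&b^T\\ b&A'\end{pmatrix},\qquad A'\in\Sy_{n-1}.$$
If $A$ is positive semidefinite, then $b\in\im A'$, so $\rk A\leq\rk A'+1$. Let $P'\se P$ be the closed subset where $\rk A'<r$. Replacing $a$ by $a+u$ defines a map $P'\times[0,\infty)\to P'$. It is proper, since the trace of the image bounds both $A$ and $u$, and it is the identity for $u=0$. As $H_c^*(P'\times[0,\infty);R)=0$, we get $H_c^*(P';R)=0$. Therefore the open inclusion of $T:=\R\times(P\setminus P')$ into $\Si_n$ is an isomorphism on $H_c^*$.

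A matrix in $P\setminus P'$ is given by the $r$-plane $W=\im A'$, the positive definite operator $A'|_W$ and an arbitrary vector $b\in W$. The remaining entry is $a=b^T(A'|_W)^{-1}b$. Taking the logarithm of $A'|_W$ identifies $T$ with the vector bundle
$$\R\oplus\operatorname{Sym}^2W\oplus W\to\Gr_r(\R^{n-1}).$$
It has rank $\binom{r+2}{2}$ and first Stiefel--Whitney class $r\,w_1(W)$. The reflection $\sigma$ acts by $-1$ on the summand $W$, and trivially on the base and the other summands. The Thom isomorphism gives i). Since $T\se\Si_k*\Sy_r$, we also get ii).

If $\ch F=2$, then $\Si_k*\Sy_r$ is full in itself by Lemma \ref{lem:product}, so iii) follows from ii). Let $\ch F\neq2$. By i) and Proposition \ref{prop:flags}, the group $H_c^*(\Si_n)$ is concentrated in degrees of one parity. (Use part i) of that proposition if $r$ is even, part ii) if $r$ and $k$ are odd, and part iii) if $r$ is odd and $k$ is even.) Since $\sigma$ acts by $(-1)^r$, the Serre spectral sequence for $\HH_r(\Si_n)$ has
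$$E_2=H^*(B\OO(n);F)\otimes H_c^*(\Si_n).$$
This is also concentrated in degrees of one parity. So the spectral sequence degenerates, which proves iii).
\end{proof}

\subsection{Moving classes into $X_n$}\label{sub:full}

\begin{lemma}\label{lem:blocks}
Let $a_1+\ldots+a_m=n$. If at most one $a_i$ is odd, or if $\ch F=2$, then $\Sy_{a_1}*\ldots*\Sy_{a_m}$ is full in $\Sy_n$. In particular, $X_n$ is full in $\Sy_n$.
\end{lemma}
\begin{proof}
The product is full in itself by Lemma \ref{lem:product}, and it is a nonempty open subset of $\Sy_n$. This proves the first claim. If $k\geq3$, take all $a_i$ equal to 2, except for a single 1 if $n$ is odd. If $k=2$ and $\ch F=2$, take all $a_i$ equal to 1. In both cases the product lies in $X_n$.
\end{proof}

\begin{proposition}\label{prop:full}
For every $n\geq k$, the set $X_n$ is full in $G_n$.
\end{proposition}
\begin{proof}
We start with two consequences of the exact sequence
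\begin{equation}\label{eq:G}
H_c^{*-1}(\Si_n)\xrightarrow{\ \delta\ }H_c^*(G_n)\to H_c^*(\Sy_n).
\end{equation}

First, $G_n$ is full in itself. Indeed, the image of $\HH(G_n)$ contains $\im\delta$ by Proposition \ref{prop:ground} iii), and it maps onto $H_c^*(\Sy_n)$ by Lemma \ref{lem:blocks}.

Second, it is enough to find an $m$ with $k\leq m\leq n$ such that
\begin{itemize}
\item[a)] $m(n-m)$ is even or $\ch F=2$,
\item[b)] $H_c^*(\Si_m*\Sy_{n-m})\to H_c^*(\Si_n)$ is onto,
\item[c)] $X_m$ is full in $G_m$.
\end{itemize}
To see this, let $V:=\Sy_m*\Sy_{n-m}$. Then $V\cap\Si_n=\Si_m*\Sy_{n-m}$ and $V\cap G_n=G_m*\Sy_{n-m}$. By b) and the naturality of $\delta$, the image of $H_c^*(V\cap G_n)$ in $H_c^*(G_n)$ contains $\im\delta$. It also maps onto $H_c^*(\Sy_n)$, so it is all of $H_c^*(G_n)$. By a), c) and Lemmas \ref{lem:product} and \ref{lem:blocks}, the set $X_m*X_{n-m}$ is full in $V\cap G_n$, and hence in $G_n$. As this set is contained in $X_n$, the proposition follows.

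If $\ch F=2$, or $k$ is even, or $n$ is odd, take $m=k$. Then a) is clear, b) is Proposition \ref{prop:ground} ii), and c) holds because $X_k=G_k$.

There remains the case where $\ch F\neq2$, $k$ is odd and $n$ is even. Take $m=k+1$, so that a) holds. The number $r=n-k$ is odd, so $\Sy_1*\Sy_{r-1}$ is full in $\Sy_r$ by Lemma \ref{lem:blocks}. By Lemma \ref{lem:LH} and Proposition \ref{prop:ground} ii), both of the open inclusions
$$\Si_k*\Sy_1*\Sy_{r-1}\se\Si_k*\Sy_r\se\Si_n$$
are onto on $H_c^*$. The first set is open in $\Si_{k+1}*\Sy_{r-1}$, which proves b).

Finally we prove c). The involution $\sigma$ acts by $-1$ on $H_c^*(\Si_{k+1})$, and by $(-1)^k=-1$ on $H_c^*(\Sy_{k+1})$. By \eqref{eq:G} it has no nonzero invariants in $H_c^*(G_{k+1})$. So the image of $\HH_0(G_{k+1})$ is zero, and $\HH_1(G_{k+1})\to H_c^*(G_{k+1})$ is onto. The closed complement of $X_{k+1}$ in $G_{k+1}$ is
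$$C:=\{\la_1<\la_2=\ldots=\la_{k+1}\}\cong\OO(k+1)/(\OO(1)\times\OO(k))\times\R^2.$$
Hence
$$\HH_1(C)=H^{*-2}\big(B\OO(1)\times B\OO(k);F(\det)\big)=0,$$
because $H^*(B\OO(1);F(\det))=0$. Therefore $\HH_1(X_{k+1})\to\HH_1(G_{k+1})$ is an isomorphism, and c) follows.
\end{proof}

\subsection{Short exact sequences}\label{sub:short}
For $n\geq k$ and $0\leq i\leq n-k+1$ let
\begin{equation}\label{eq:U}
U_i:=\{A\in\Sy_n:\la_j<\la_{j+k-1}\text{ for }1\leq j\leq i\}.
\end{equation}
These open sets decrease from $U_0=\Sy_n$ to $U_{n-k+1}=X_n$. Let $0\leq i\leq n-k$, and set $V_i:=\Sy_i*\Sy_{n-i}$. On $V_i$ the inequalities $\la_j<\la_{j+k-1}$ with $j\leq i<j+k-1$ hold automatically. Thus
\begin{equation}\label{eq:UV}
U_i\cap V_i=X_i*\Sy_{n-i},\qquad U_{i+1}\cap V_i=X_i*G_{n-i}.
\end{equation}
If $i\geq1$ and $A\in U_i\setminus U_{i+1}$, then $\la_i<\la_{i+k-1}=\la_{i+1}$, so $A\in V_i$. For $i=0$ we have $V_0=\Sy_n$. In both cases
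\begin{equation}\label{eq:stratum}
U_i\setminus U_{i+1}=X_i*\Si_{n-i}.
\end{equation}

\begin{theorem}\label{thm:short}
For every bundle $E\to B$ of rank $n$ and every $0\leq i\leq n-k$, the following sequence is exact:
$$0\to H_c^{*-1}\big((X_i*\Si_{n-i})(E)\big)\xrightarrow{\ \delta\ }H_c^*(U_{i+1}(E))\to H_c^*(U_i(E))\to0.$$
\end{theorem}
\begin{proof}
We show by induction on $i$ that $H_c^*(X_n(E))\to H_c^*(U_i(E))$ is onto. This map factors through $H_c^*(U_{i+1}(E))$, so the theorem then follows from \eqref{eq:les} and \eqref{eq:stratum}.

For $i=0$ apply Lemmas \ref{lem:blocks} and \ref{lem:LH}. Assume the claim for $i$. To prove it for $i+1$, it is enough to show that $\im\delta$ lies in the image of $H_c^*(X_n(E))$. The closed set \eqref{eq:stratum} is contained in the open subset $U_i\cap V_i$ of $U_i$. By \eqref{eq:UV} and naturality, $\delta$ factors through $H_c^*((X_i*G_{n-i})(E))$. By Proposition \ref{prop:full} and Lemma \ref{lem:LH}, applied to the bundle $Q$ over the base $X_i(S)$, the map
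$$H_c^*\big((X_i*X_{n-i})(E)\big)\to H_c^*\big((X_i*G_{n-i})(E)\big)$$
is onto. Since $X_i*X_{n-i}$ is an open subset of $X_n$, the induction is complete.
\end{proof}

For $\D=(d_0,\ldots,d_s)\in\CC(n,k)$ set
$$Z_\D:=\Sy_{d_0}*\Si_{d_1}*\ldots*\Si_{d_s}.$$

\begin{corollary}\label{cor:pieces}
For every bundle $E\to B$ of rank $n$, the group $H_c^*(X_n(E))$ has a filtration whose quotients are the groups $H_c^{*-s}(Z_\D(E))$, one for each $\D\in\CC(n,k)$. If $F=\F_2$, then the filtration and these identifications are compatible with $\Sq^1$.
\end{corollary}
\begin{proof}
We use induction on $n$, for all bases at once. The case $n<k$ is trivial. Otherwise Theorem \ref{thm:short} gives a filtration whose quotients are $H_c^*(\Sy_n(E))$, which corresponds to $\D=(n)$, and the groups $H_c^{*-1}((X_i*\Si_{n-i})(E))$ for $0\leq i\leq n-k$. Regard $(X_i*\Si_{n-i})(E)$ as a bundle with fiber $X_i$ over the base $\Si_{n-i}(Q)$. The induction hypothesis gives exactly the terms with $s\geq1$ and $d_s=n-i$. All maps used are extensions by zero or connecting homomorphisms, and these commute with $\Sq^1$.
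\end{proof}

\section{Field coefficients: Betti numbers}\label{sec:betti}

\subsection{Reduction to flag manifolds}
Recall $M_\D$ and $\ell_\D$ from \eqref{eq:M}.

\begin{theorem}\label{thm:field}
Let $k\geq3$, or let $k=2$ and $\ch F=2$. Then
$$P_F(X_{n,k})=\sum_{\D\in\CC(n,k)}t^{s\ga}P_F(M_\D;\ell_\D).$$
\end{theorem}
\begin{proof}
By \eqref{eq:star}, $Z_\D$ is the fiber product of $\Sy_{d_0}(D_0)$ and the $\Si_{d_j}(D_j)$ over $\Fl_\D$. Apply Lemma \ref{lem:LH} to one factor at a time, using the Thom class and Proposition \ref{prop:ground} iii). This gives
\begin{equation}\label{eq:Z}
P_F^c(Z_\D)=P_F(\Fl_\D;L_\D)\cdot t^{N_{d_0}}\prod_{j=1}^sP^c_F(\Si_{d_j}),
\end{equation}
where
$$L_\D:=(\det D_0)^{d_0+1}\otimes\bigotimes_{j=1}^s(\det D_j)^{d_j-k}.$$

It remains to apply Poincar\'e duality. The tangent bundle of $\Fl_\D$ is $\bigoplus_{i<j}D_i\otimes D_j$, and $\sum_jw_1(D_j)=0$. Hence $w_1(\Fl_\D)=\sum_jd_jw_1(D_j)$, and
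$$w_1(\Fl_\D)+w_1(L_\D)=w_1(D_0)+k\sum_{j\geq1}w_1(D_j)=(k+1)w_1(D_0).$$
Therefore
$$t^{\dim\Fl_\D}P_F(\Fl_\D;L_\D)(t^{-1})=P_F(\Fl_\D;(\det D_0)^{k+1}).$$
Next let $d\geq k$ and $r=d-k$. The orientation bundle of $\Gr_r(\R^{d-1})\cong\Gr_{k-1}(\R^{d-1})$ is $(\det W)^{d-1}$. We have $r+d-1\equiv k+1$ mod 2 and
$$N_d-\binom{r+2}{2}-r(k-1)=\ga+1.$$
So Proposition \ref{prop:ground} i) gives
$$t^{N_d}P_F^c(\Si_d)(t^{-1})=t^{\ga+1}P_F\big(\Gr_{k-1}(\R^{d-1});(\det W)^{k+1}\big).$$
Finally, $X_{n,k}$ is an oriented manifold of dimension $N_n=\dim\Fl_\D+\sum_jN_{d_j}$. By Corollary \ref{cor:pieces},
$$P_F(X_{n,k})=t^{N_n}P_F^c(X_{n,k})(t^{-1})=\sum_\D t^{N_n-s}P_F^c(Z_\D)(t^{-1}).$$
Substituting \eqref{eq:Z} and the two duality formulas proves the theorem.
\end{proof}

\subsection{Closed formulas}
For a sequence $\D=(d_0,\ldots,d_s)$ with sum $n$, let $q:=\sum_j\lfloor d_j/2\rfloor$, and define
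\begin{equation}\label{eq:PiLa}
\Pi_\D:=\binom{q}{\lfloor d_0/2\rfloor,\ldots,\lfloor d_s/2\rfloor}_{t^4},\qquad
\Lambda_\D:=\prod_{q<i\leq n/2}(1+t^{a_i}).
\end{equation}
Here $a_i:=4i-1$ for $i<n/2$, and $a_{n/2}:=n-1$ if $n$ is even. Let also
$$\Theta_\D:=\begin{cases}t^{n-d_0},& n\text{ odd},\\ (t^{d_0}+t^{n-d_0})/(1+t^n),& n\text{ even}.\end{cases}$$

\begin{theorem}\label{thm:betti}
\mbox{}
\begin{itemize}
\item[i)] If $k\geq2$, then
$$P_{\F_2}(X_{n,k})=\sum_{\D\in\CC(n,k)}t^{s\ga}\binom{n}{\D}_t\ \prod_{j=1}^s\binom{d_j-1}{k-1}_t.$$
\item[ii)] If $k=2l+1\geq3$ and $\ch F\neq2$, then
$$P_F(X_{n,k})=\sum_{\D\in\CC(n,k)}t^{s\ga}\,\Pi_\D\,\Lambda_\D\prod_{j=1}^s\binom{\lfloor(d_j-1)/2\rfloor}{l}_{t^4}.$$
\item[iii)] If $k=2l\geq4$ and $\ch F\neq2$, then
$$P_F(X_{n,k})=\sum_{\substack{\D\in\CC(n,k)\\ d_1,\ldots,d_s\text{ even}}}t^{s\ga}\,\Pi_\D\,\Theta_\D\prod_{j=1}^st^{d_j-k}\binom{d_j/2-1}{l-1}_{t^4}.$$
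\end{itemize}
\end{theorem}
\begin{proof}
We evaluate the terms of Theorem \ref{thm:field}. The mod 2 Poincar\'e polynomial of a flag manifold is the Gaussian multinomial coefficient \cite{Borel2}, which gives i). Part ii) follows from Proposition \ref{prop:flags} i).

Let $k$ be even. The Grassmannian $\Gr_{k-1}(\R^{d_j-1})$ has blocks $k-1$ and $d_j-k$. Its twisted cohomology vanishes for odd $d_j$ by Proposition \ref{prop:flags} iii), and for even $d_j$ it is given by Proposition \ref{prop:flags} ii). If $d_1,\ldots,d_s$ are even, then Proposition \ref{prop:flags} ii) also applies to $\Fl_\D$, since $\det D_0\cong\bigotimes_{j\geq1}\det D_j$. It gives the factor $\Pi_\D\Theta_\D$.
\end{proof}

Setting $t=1$ in i) and iii) relates even multiplicities to the problem of half the size.

\begin{corollary}
For $l\geq2$ and $n\geq 2l$,
$$\dim H^*(X_{n,2l};\Q)=\dim H^*(X_{\lfloor n/2\rfloor,l};\F_2).$$
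\end{corollary}

\begin{remark}\label{rem:k2}
Theorem \ref{thm:field} fails for $k=2$ and $F=\Q$. For $n=4$ its right-hand side is $1+t^2+3t^3+t^6$, while the complete flag manifold of $\R^4$ has Poincar\'e polynomial $1+2t^3+t^6$. The step that breaks down is Lemma \ref{lem:blocks}, which needs blocks of size two.
\end{remark}

\subsection{An example: $n=k+1$}
Here $\CC(n,k)$ consists of $(k+1)$, $(1,k)$ and $(0,k+1)$, and Theorem \ref{thm:betti} gives
$$P_\Q(X_{k+1,k})=\begin{cases}1+2t^\ga+t^{\ga+k},&k\text{ odd},\\ 1+t^{\ga+k},&k\text{ even}.\end{cases}$$
This can be checked directly. The traceless matrices of norm one form a sphere $S^{\ga+k+1}$, in which the matrices with a $k$-fold eigenvalue form two disjoint copies of $\RP^k$. Alexander duality gives the same answer.

\section{Integer coefficients: the order of the torsion}\label{sec:integer}

\begin{theorem}\label{thm:torsion}
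For $n\geq k\geq3$, the torsion subgroups of $H_*(X_{n,k};\Z)$ and $H^*(X_{n,k};\Z)$ are annihilated by $2$.
\end{theorem}

Odd torsion is already excluded by Theorem \ref{thm:betti}, so the issue is the prime 2.

\subsection{Bockstein cohomology of a bundle}
Let $L$ be a line bundle on a base $B$. The Bockstein operator of $\Z(L)$ on $H_c^*(B;\F_2)$ is $\beta_L:=\Sq^1+w_1(L)$. Denote the Poincar\'e polynomial of $\ker\beta_L/\im\beta_L$ by $P_\beta^c(B;L)$. The group $H_c^*(B;\Z(L))$ is finitely generated. Each summand $\Z$ contributes one class to $\ker\beta_L/\im\beta_L$, each summand $\Z/2^e$ with $e\geq2$ contributes two, and the other primary summands contribute nothing. So, comparing polynomials coefficientwise,
\begin{equation}\label{eq:criterion}
P_\beta^c(B;L)\geq P^c_\Q(B;L),
\end{equation}
with equality if and only if $H_c^*(B;\Z(L))$ has no element of order 4. This criterion goes back to Borel and Hirzebruch \cite[\S30]{BH}; it was applied to flag manifolds in \cite{Matszangosz}.

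\begin{lemma}\label{lem:bock}
Let $d\geq1$, and let $Y\se\Sy_d$ be a spectral set which is full in itself over $\F_2$. Suppose that the torsion of $H_c^*(Y;\Z)$ is annihilated by $2$, and that $\sigma$ acts on $H_c^*(Y;\Z)$ by $(-1)^\ep$. Then for every bundle $E\to B$ of rank $d$ and every line bundle $L\to B$,
$$P^c_\beta(Y(E);L)\leq P^c_\beta\big(B;L\otimes(\det E)^\ep\big)\cdot P^c_\Q(Y).$$
\end{lemma}
\begin{proof}
Let $F=\F_2$. By the assumption on the torsion, $H_c^*(Y;\F_2)$ has a basis consisting of classes $u_i$, $v_j$ and $\Sq^1v_j$, where the $u_i$ are the reductions of a basis of a free complement to the torsion of $H_c^*(Y;\Z)$. Let $\beta':=\Sq^1+\ep w_1$, acting on $\HH(Y)$. Choose lifts $\tilde v_j\in\HH(Y)$ of the $v_j$. Then $\beta'\tilde v_j$ lifts $\Sq^1v_j$.

We claim that $u_i$ has a lift $\tilde u_i$ with
\begin{equation}\label{eq:lift}
\beta'\tilde u_i\in H^{\geq2}(B\OO(d);\F_2)\cdot\HH(Y).
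\end{equation}
Let $\xi\to S^1$ be the sum of the M\"obius bundle and a trivial bundle of rank $d-1$, so that $Y(\xi)$ is the mapping torus of $\sigma$. By the Wang sequence and the assumption on $\sigma$, every class of $H_c^*(Y;\Z)$ extends to $H_c^*(Y(\xi);\Z((\det\xi)^\ep))$. So $u_i$ has an extension to $Y(\xi)$ which is killed by $\Sq^1+\ep w_1(\xi)$. By the Leray--Hirsch theorem, $\HH(Y)$ and $H_c^*(Y(\xi);\F_2)$ are free on the same basis over $H^*(B\OO(d);\F_2)$ and $H^*(S^1;\F_2)$, respectively. Hence the restriction from the first to the second is onto, and its kernel is the right-hand side of \eqref{eq:lift}. Any preimage $\tilde u_i$ of the extension proves the claim.

By Lemma \ref{lem:LH}, $H_c^*(Y(E);\F_2)$ is the direct sum of the groups $H_c^*(B;\F_2)\cdot y$, where $y$ runs over the classes $\tilde u_i$, $\tilde v_j$ and $\beta'\tilde v_j$. With $L':=L\otimes(\det E)^\ep$, the Cartan formula reads
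$$\beta_L(b\cdot y)=\beta_{L'}(b)\cdot y+b\cdot\beta'y.$$
Filter this complex by the degree of $b$. In the resulting spectral sequence, $d_0$ maps $b\tilde v_j$ to $b\beta'\tilde v_j$ and vanishes on the other terms. Hence $E_1=\bigoplus_iH_c^*(B;\F_2)\tilde u_i$. By \eqref{eq:lift}, $d_1(b\tilde u_i)=\beta_{L'}(b)\tilde u_i$. So the right-hand side of the asserted inequality is the Poincar\'e polynomial of $E_2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:torsion}}
Lemma \ref{lem:bock} applies to $\Sy_d$ with $\ep=d+1$. By Proposition \ref{prop:ground} and Theorem \ref{thm:HMW}, it also applies to $\Si_d$ with $\ep=d-k$. Applying it to the factors of $Z_\D$ one at a time, we get
$$P_\beta^c(Z_\D)\leq P^c_\beta(\Fl_\D;L_\D)\cdot t^{N_{d_0}}\prod_{j=1}^sP^c_\Q(\Si_{d_j})=P_\Q^c(Z_\D).$$
The equality follows from Theorem \ref{thm:HMW} and \eqref{eq:Z}. Now use Corollary \ref{cor:pieces}, first over $\F_2$ and then over $\Q$:
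$$P_\beta^c(X_{n,k})\leq\sum_\D t^sP^c_\beta(Z_\D)\leq\sum_\D t^sP^c_\Q(Z_\D)=P_\Q^c(X_{n,k}).$$
Thus equality holds in \eqref{eq:criterion}, and $H_c^*(X_{n,k};\Z)$ has no element of order 4. By Poincar\'e duality the same is true for $H_*(X_{n,k};\Z)$. By Theorem \ref{thm:betti}, the Betti numbers over $\F_p$ agree with the rational ones for every odd prime $p$, so there is no odd torsion. The statement for cohomology follows from the universal coefficient theorem.\qed

\subsection{The integer groups}

\begin{theorem}\label{thm:main}
Let $n\geq k\geq3$. Then $H_i(X_{n,k};\Z)\cong\Z^{b_i}\oplus(\Z/2)^{c_i}$ and $H^i(X_{n,k};\Z)\cong\Z^{b_i}\oplus(\Z/2)^{c_{i-1}}$, where
$$\sum_ib_it^i=P_\Q(X_{n,k}),\qquad\sum_ic_it^i=\frac{P_{\F_2}(X_{n,k})-P_\Q(X_{n,k})}{1+t},$$
and the polynomials on the right are given by Theorem \ref{thm:betti}. Moreover, as abstract groups,
$$H_i(X_{n,k};\Z)\cong\bigoplus_{\D\in\CC(n,k)}H_{i-s\ga}(M_\D;\Z(\ell_\D)).$$
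\end{theorem}
\begin{proof}
The first statement follows from Theorem \ref{thm:torsion} and the universal coefficient theorem. By Theorem \ref{thm:HMW} and the K\"unneth formula, the torsion of the direct sum is also annihilated by 2. So it is determined in the same way by its rational and mod 2 Poincar\'e polynomials. These agree with those of $X_{n,k}$ by Theorem \ref{thm:field}.
\end{proof}

\section{Applications: families of matrices}\label{sec:appl}

The complement of $X_{n,k}$ has codimension $\ga+1$, so $X_{n,k}$ is $(\ga-1)$-connected. A family in $X_{n,k}$ parametrized by $S^\ga$ therefore has a single obstruction to being extended over the ball without a $k$-fold eigenvalue. It takes values in the following group.

\begin{corollary}
For $n>k\geq3$,
$$\pi_\ga(X_{n,k})\cong\begin{cases}\Z^{n-k+1},&k\text{ odd},\\(\Z/2)^{n-k+1},&k\text{ even}.\end{cases}$$
\end{corollary}
\begin{proof}
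By the Hurewicz theorem the group is $H_\ga(X_{n,k};\Z)$. Only the $n-k+1$ sequences $\D=(n-d,d)$ with $k\leq d\leq n$ contribute to it, each by $H_0(M_\D;\Z(\ell_\D))$. If $k$ is even, then $\ell_\D$ is nontrivial: on $\Fl_\D$ if $d<n$, and on the Grassmannian if $d>k$.
\end{proof}

In spectral problems one often controls only the bottom of the spectrum. The set $U_m$ of \eqref{eq:U} consists of the matrices for which $\la_1,\ldots,\la_m$ have multiplicity less than $k$.

\begin{corollary}
Let $k\geq3$ and $1\leq m\leq n-k+1$. Then
$$\widetilde H_i(U_m;\Z)\cong\bigoplus_{\substack{\D\in\CC(n,k)\\ s\geq1,\ d_s>n-m}}H_{i-s\ga}(M_\D;\Z(\ell_\D)).$$
\end{corollary}
\begin{proof}
In the proof of Corollary \ref{cor:pieces}, use Theorem \ref{thm:short} only for $i<m$. This filters $H_c^*(U_m)$ with quotients $H_c^{*-s}(Z_\D)$, where $\D=(n)$ or $\D$ is as in the statement. The proofs of Theorems \ref{thm:field}, \ref{thm:torsion} and \ref{thm:main} treat each $\D$ separately, so they apply to this set of sequences without change.
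\end{proof}

\appendix

\section{Flag manifolds: twisted rational cohomology}\label{app:flags}

Let $\D=(d_0,\ldots,d_s)$ be any sequence of nonnegative integers with sum $n\geq1$. We use the notation \eqref{eq:PiLa}.

\begin{proposition}\label{prop:flags}
Let $\ch F\neq2$.
\begin{itemize}
\item[i)] $P_F(\Fl_\D)=\Pi_\D\Lambda_\D$.
\item[ii)] Let $J$ be a set of indices $j$ with $d_j$ even, and let $L:=\bigotimes_{j\in J}\det D_j$ and $\tau:=\sum_{j\in J}d_j$. Then
$$P_F(\Fl_\D;L)=\begin{cases}t^\tau\,\Pi_\D,&\text{if exactly one $d_j$ is odd},\\[2pt] \dfrac{t^\tau+t^{n-\tau}}{1+t^n}\,\Pi_\D,&\text{if all $d_j$ are even}.\end{cases}$$
\item[iii)] If $a$ and $b$ are odd, then $P_F(\Gr_a(\R^{a+b});\det S)=0$.
\end{itemize}
\end{proposition}
\begin{proof}
By Theorem \ref{thm:HMW} we may take $F=\Q$, and we may discard blocks of size zero. Part i) is the additive form of He's theorem \cite{He}; see also \cite[Appendix A]{Matszangosz}.

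In ii), the group $K:=\prod_j\SO(d_j)$ has maximal rank in $G:=\SO(n)$. So $H^*(BK)$ is free over $H^*(BG)$, and $H^*(G/K)=H^*(BK)\otimes_{H^*(BG)}\Q$ \cite{Borel}. The covering group of $G/K\to\Fl_\D$ reverses the orientations of an even number of blocks. It acts trivially on $H^*(BG)$, and $H^*(\Fl_\D;\Q(L))$ is the isotypic part of $H^*(G/K)$ belonging to $L$.

The ring $H^*(BK)$ is free over the ring generated by the Pontryagin classes. A basis consists of the products $\prod_{j\in J'}e(D_j)$, where $J'$ is a set of even blocks. Such a product belongs to $L$ exactly if $J'$ is $J$ or the complement of $J$. The complement is allowed only if all blocks are even. Likewise, $H^*(BG)$ is free over its Pontryagin ring, with basis $1$ for odd $n$ and $1,e$ for even $n$. Dividing the two Poincar\'e series gives ii).

In iii), the covering involution of the oriented Grassmannian is induced by $-I\in\SO(a+b)$. It is therefore homotopic to the identity, and has no nonzero anti-invariant classes.
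\end{proof}

\section{Tables: triple and quadruple eigenvalues}\label{app:tables}

Table \ref{tab} lists the first cases of Theorem \ref{thm:main}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|l|}
\hline
$k$&$n$&$\sum b_it^i$&$\sum c_it^i$\\ \hline
3&3&$1+t^4$&$0$\\ \hline
3&4&$1+2t^4+t^7$&$2t^5$\\ \hline
3&5&$1+3t^4+2t^8$&$4t^5+3t^6+3t^7+t^8+2t^9$\\ \hline
3&6&$1+4t^4+5t^8+2t^9$&$6t^5+6t^6+9t^7+5t^8+11t^9+7t^{10}$\\
&&$\quad+2t^{12}+3t^{13}+t^{17}$&$\quad+7t^{11}+t^{12}+3t^{13}+t^{14}+t^{15}$\\ \hline
4&4&$1+t^8$&$0$\\ \hline
4&5&$1+t^{12}$&$2t^8+2t^{10}$\\ \hline
4&6&$1+2t^{10}+t^{12}+2t^{14}$&$3t^8+t^9+4t^{10}+4t^{11}+4t^{12}$\\
&&&$\quad+3t^{13}+t^{14}+2t^{15}$\\ \hline
\end{tabular}
\medskip
\caption{The groups $H_i(X_{n,k};\Z)\cong\Z^{b_i}\oplus(\Z/2)^{c_i}$}\label{tab}
\end{table}

\end{document}
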